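# A self dual formal group for the fake monster Lie algebra

Claude

*Autonomous unpublished manuscript*

**Contents.**

1. Introduction.

   Notation and terminology.

2. The positive half and its deformation.

3. Generators for the positive half.

4. Liftings of the dual lattice.

5. The self dual smooth Hopf algebra.

6. An obstruction for the lattice of physical states.

7. Liftings in primitive root spaces.

8. Open problems.

## 1. Introduction.

We construct a formal group law over $\mathbf Z$ whose Lie algebra is a self dual integral form of the fake monster Lie algebra $\mathfrak g$. We also show that no graded form of this kind contains the usual lattice $\mathfrak m$ of integral physical states.

Borcherds [B99, theorem 4.1] found a Hopf algebra $U^+(\mathfrak m)$ with a structural basis whose primitive elements are an integral form of $\mathfrak g$. His first open problem asks whether such a form can be self dual. The second proposes a self dual form coming from the BRST complex and leaves its smoothness undecided. The third asks which elements of $\mathfrak m$ are liftable. Since then Carnahan [C] has constructed a self dual integral form of the moonshine module, and Carnahan and Urano [C-U] have refined the integral no-ghost theorem. I know of no earlier answer to these three questions.

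The first problem has a positive answer.

**Theorem 5.1.** *There is an $II_{25,1}$-graded Hopf algebra $U\subset U(\mathfrak g)$ over $\mathbf Z$ such that:*

1. *$U$ has a structural basis.*
2. *Its primitive elements are an integral form of $\mathfrak g$ on which the invariant bilinear form is self dual.*
3. *$U$ contains $U^+(\mathfrak m)$, and hence the Kostant form of the $sl_2$ of every norm 2 vector.*

We keep Borcherds's positive half and replace the negative half by its dual lattice. The result is a Drinfeld double, so self duality is built in. The work is to lift every element of the dual lattice to a curve, and to check that these curves generate no further primitive elements.

In section 2 we embed a deformation of the dual of the positive half in a ring of $q$-commuting power series. This is Feigin's homomorphism [Be], and its integrality properties rest on a theorem of Lusztig and Bozec. In section 3 we use Lusztig's Frobenius splitting [L, chapter 35] to find generators of the positive half; compare [K-L]. In section 4 we obtain the liftings as dressing transformations [S] attached to products of quantum dilogarithms. These products are the admissible series of Kontsevich and Soibelman [K-S]. We control their poles with the Poisson bracket on central elements at a root of unity, as in [D-K-P]. Section 5 assembles the proof.

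One would prefer the self dual form to contain $\mathfrak m$. In section 6 we prove that this is impossible.

**Theorem 6.1.** *Let $R$ be a subring of $U(\mathfrak g)$ containing $\mathfrak m$ and $(e^r)^2/2$ for every norm 2 vector $r$. Then the bilinear form is not integral on $R\cap\mathfrak g$.*

So neither $\mathfrak m$ nor the BRST form is the set of primitive elements of a graded Hopf algebra with a structural basis. The obstruction lies in a root space of an imprimitive vector. In section 7 we show that there is no obstruction at primitive vectors, and that all of $\mathfrak m_\alpha$ is liftable when $\alpha$ is primitive.

The form in theorem 5.1 treats the two halves differently. I do not know whether a self dual smooth form can also be invariant under the Cartan involution.

### Notation and terminology.

- $L$ is the lattice $II_{25,1}$, and $\rho$ is its Weyl vector.
- $V$ is the vertex algebra of $L$ over $\mathbf Z$, with Virasoro operators $L_n$ and $D=L_{-1}$.
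- $\xi(n)$, for $n>0$, is a creation operator, and $\sum h_n(\xi)s^n=\exp\sum\xi(n)s^n/n$.
- $P$ is the group of primary vectors of weight 1 in $V$. The lattice $\mathfrak m$ is $P$ modulo its radical, and $\mathfrak g=\mathfrak m\otimes\mathbf Q$.
- $\mathcal L$ is the Lie ring $P/(P\cap DV_{\mathbf Q})$. It maps onto $\mathfrak m$ and acts on $V$ by zero modes.
- $(\,,\,)$ is the invariant form, normalized so that $[x,y]=(x,y)\alpha$ for $x\in\mathfrak g_\alpha$, $y\in\mathfrak g_{-\alpha}$.
- $\langle\,,\,\rangle$ is a fixed integral bilinear form on $L$ with $\langle\alpha,\alpha\rangle=(\alpha,\alpha)/2$.
- $|u|$ is the degree in $L$ of a homogeneous element.
- A **curve** is a group-like series $1+a_1s+a_2s^2+\cdots$. It is a **lifting** of $a_1$, and is **homogeneous** if $|a_n|=n\alpha$ for some $\alpha$.
- A **structural basis** is a basis $Z_a$, indexed by multi-indices, with $\Delta Z_a=\sum_{b+c=a}Z_b\otimes Z_c$. A Hopf algebra with such a basis is **smooth**.

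We use [B99, theorem 2.15]: a torsion free bialgebra over $\mathbf Z$ is a smooth Hopf algebra if it is generated by coefficients of curves and its primitive elements form a free group. In a graded smooth Hopf algebra, homogeneous primitive elements have homogeneous liftings. To see this, extend a lifting one order at a time as in the proof of [B99, lemma 2.9], keeping only the component of the right degree.

## 2. The positive half and its deformation.

By [B90], $\mathfrak g=\mathfrak n_-\oplus(L\otimes\mathbf Q)\oplus\mathfrak n$ is a generalized Kac-Moody algebra. Its simple roots are the norm 2 vectors $r$ with $(r,\rho)=-1$, and the vectors $k\rho$ ($k\ge1$) with multiplicity 24. Fix a linear height function that is positive on simple roots and has only finitely many of them below any bound.

Let $I$ consist of the real simple roots and 24 *null* indices, which label a basis $\xi_i$ of the Leech lattice $\rho^\perp/\rho$. For real $r$ put $\alpha_r=r$ and $e_{r,1}=e^r$. For null $i$ put $\alpha_i=\rho$ and $e_{i,k}=\xi_i(1)e^{k\rho}$ for $k\geq1$. Let the $f_{i,k}$ be the dual basis of the negative simple root spaces. Define curves
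$$x_i(t)=\sum_n x_{i,n}t^n=\exp\sum_k e_{i,k}t^k/k .$$

Let $H\subset U(\mathfrak n)$ be the ring generated by the $x_{i,n}$. Let $O$ be its graded dual, a commutative Hopf algebra with antipode $S$ and augmentation ideal $O_+$. Put $\mathfrak p=H\cap\mathfrak n$, and let $\mathfrak p^*\subset\mathfrak n_-$ be the dual lattice.

For $\lambda\in L$ let $U(\mathfrak n)1_\lambda$ be the Verma module with lowest weight $\lambda$. If $u\in\mathfrak n$ has degree $\beta$ and $y\in\mathfrak g_{-\beta}$, then
$$y\,u\,1_\lambda=-(y,u)(\beta,\lambda)1_\lambda. \tag{1}$$
For $G\in O_{\mathbf Q}$ we write $G\circ y$ for the composite of $G$ with the action of $y$ on this module.

The Serre relations say that $U(\mathfrak n)$ is presented by the case $q=1$ of the following relations. Here $r$ is real.
$$x_{r,a}x_{r,b}=\binom{a+b}{a}_{\!q}x_{r,a+b},\qquad\text{the }x_{i,n}\text{ with }i\text{ null commute}, \tag{2}$$
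$$\sum_{a+b=M}(-1)^bq^{\binom b2+bc}x_{r,a}\,x_{i,n}\,x_{r,b}=0 . \tag{3}$$
In (3), $i\ne r$, $n\geq 1$, $M=1-n(r,\alpha_i)$ and $c=n\langle r,\alpha_i\rangle$.

**Theorem 2.1 (Lusztig, Bozec).** *Put $q=v^2$. There is an $L$-graded $\mathbf Z[v^{\pm1}]$-algebra $K$, free of finite rank in each degree, generated by elements $x_{i,n}$ satisfying (2) and (3). The null generators are algebraically independent. There is a homomorphism $\Delta:K\to K\otimes K$ with $\Delta x_{i,n}=\sum_{a+b=n} x_{i,a}\otimes x_{i,b}$, where $(a\otimes b)(c\otimes d)=q^{\langle|b|,|c|\rangle}ac\otimes bd$.*

Here $K$ is the Grothendieck group of Lusztig's perverse sheaves for the quiver with vertex set $I$, one loop at each null vertex, and $-(\alpha_i,\alpha_j)$ edges between $i\neq j$. Each degree involves only a finite subquiver. Generation over $\mathbf Z[v^{\pm1}]$ is the last proposition of [Bo, section 1]. The relations and coproduct are in [Bo, section 2], and (3) for real $i$ and $n>1$ is [L, 7.1.5]. In bidegree $(\alpha,\beta)$ we have multiplied the usual product by $v^{\langle\alpha,\beta\rangle}$ and divided the usual coproduct by the same factor.

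Let $J$ be an ordered set consisting of two consecutive copies $J_1<J_2$ of the positive integers. Label each $j\in J$ by some $i_j\in I$, so that every label occurs infinitely often in each copy, and put $\beta_j=\alpha_{i_j}$. For a multi-index $m$ on $J$, put $|m|=\sum m_j\beta_j$, and let $x_m$ be the ordered product of the $x_{i_j,m_j}$.

For a $\mathbf Z[q^{\pm1}]$-algebra $R$, let $A(R)$ be the ring of all formal sums $\sum c_mt^m$ with $c_m\in R$, with product
$$t^at^b=q^{\kappa(a,b)}t^{a+b},\qquad \kappa(a,b)=\sum_{j<l}b_ja_l\langle\beta_j,\beta_l\rangle .$$
At $q=1$ we get commutative rings $A=A(\mathbf Z)$ and $A(\mathbf Q)$. The commutator divided by $q-1$ gives them the Poisson bracket
$$\{t^a,t^b\}=(\kappa(a,b)-\kappa(b,a))\,t^{a+b}.$$

For a functional $F$ on $H$ or $K$ put $\mu(F)=\sum F(x_m)t^m$. The formula for $\Delta$ shows that $\mu$ is a ring homomorphism. As the $x_m$ span, $\mu$ is injective, and $F$ is integral exactly when $\mu(F)$ is.

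Let $X_{i,k}\in O_{\mathbf Q}$ agree with $(f_{i,k},\cdot)$ on $\mathfrak n$ and vanish on products of elements of positive height. Then
$$\mu(X_{i,k})=\frac1k\sum_{i_j=i}t_j^k .$$
The same formula defines a rational functional on $K$.

**Lemma 2.2.** *Put $X=X_{i,k}$ and $\alpha=k\alpha_i$. For homogeneous $G\in O_{\mathbf Q}$,*
$$\mu(G\circ f_{i,k})=\{\mu X,\mu G\}-\big((\lambda,\alpha)+\langle|G|,\alpha\rangle\big)\,\mu X\,\mu G .$$

*Proof.* The element $f_{i,k}$ commutes with $x_{i'}(t)$ for $i'\ne i$. Its commutator with $x_i(t)$ is $-x_i(t)(t\alpha_i+t^2e_{i,1})$ for real $i$, and $-x_i(t)t^k\alpha_i$ for null $i$. Move $f_{i,k}$ through $\prod_jx_{i_j}(t_j)1_\lambda$. We find that the left side is obtained from $\mu G$ by replacing each $t^m$ with
$$-\sum_{i_j=i}\Big((\alpha_i,\lambda)+m_j\langle\alpha_i,\alpha_i\rangle+\sum_{l>j}m_l(\alpha_i,\beta_l)\Big)t_j^kt^m .$$
The definition of the bracket gives the same expression for the right side. ∎

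**Lemma 2.3.** *Let $H_q\subset K$ be the $\mathbf Z[q^{\pm1}]$-span of the $x_m$. Each graded piece of $H_q$ is projective, and $H_q/(q-1)H_q=H$. In particular $O$ is a Poisson algebra.*

*Proof.* By the relations, $K/(v-1)K$ is a torsion free quotient of $H$. Let $N\subset U(\mathfrak n)$ be the rational kernel, which is a coideal. Its annihilator in $O_{\mathbf Q}$ contains the $X_{i,k}$. It is closed under products and brackets, since its elements lift to rational functionals on $K$. By lemma 2.2, $N1_\lambda$ is stable under $\mathfrak n_-$.

A nonzero homogeneous element of least height in $N$ would be primitive. Then (1) would put $1_\lambda$ in $N1_\lambda$ for suitable $\lambda$, which is absurd. So $K/(v-1)K=H$.

The $\mathbf Q(v)$-algebra presented by (2) and (3) has graded dimensions at most those of its specialization $U(\mathfrak n)$. It maps onto $K\otimes\mathbf Q(v)$, so the two are equal. The relations involve only $q$, so $K=H_q\oplus vH_q$. Both assertions follow. ∎

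## 3. Generators for the positive half.

**Lemma 3.1.** *For each prime $p$ there is a ring endomorphism $\sigma$ of $H/pH$ with $\sigma(x_{i,n})=x_{i,pn}$.*

*Proof.* We adapt Lusztig's argument. Let $E$ and $E'$ be left and right multiplication by $x_{r,1}$. Relation (3) says that $\prod_{j=c}^{c+M-1}(E-q^jE')$ kills $x_{i,n}$. Multiplying by further factors shows that (3) remains true with $(M,c)$ replaced by $(M+p-1,c-j)$, for $0\le j<p$.

Apply this to $x_{i,pn}$, put $q$ equal to a primitive $p$th root of unity $\zeta$, and sum over $j$. Only the terms with $p\mid b$ survive. The specialization $H_\zeta$ is torsion free by lemma 2.3, and $(-1)^{pb}\zeta^{\binom{pb}2}=(-1)^b$. Hence
$$\sum_{a+b=1-n(r,\alpha_i)}(-1)^bx_{r,pa}\,x_{i,pn}\,x_{r,pb}=0\quad\text{in }H_\zeta .$$
Also $\binom{pa+pb}{pa}_\zeta=\binom{a+b}a$. So the $x_{i,pn}$ satisfy the defining relations of $U(\mathfrak n)$, and we get a homomorphism $H\to H_\zeta$. Reduce it modulo $1-\zeta$. ∎

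**Theorem 3.2.** *The lattice $\mathfrak p$ is spanned by the elements $\mathrm{ad}(u)e_{i,k}$ with $u\in H$.*

*Proof.* Call their span $\mathfrak a$. Newton's identities put $e_{i,k}$ in $H$, so $\mathfrak a\subset\mathfrak p$.

Fix a prime $p$ and a bound on the height. Let $z_1,\dots,z_d$ be a homogeneous basis of the part of $\mathfrak p$ below this bound. Choose homogeneous $F_j\in O$ with $F_j(z_i)=\delta_{ij}$. The derivations $(\partial_iF)(u)=F(uz_i)$ of $O$ give a matrix $(\partial_iF_j)$ that is unitriangular with respect to height.

The ring $O/pO$ embeds in the domain $A/pA$; let $E$ be its field of fractions. As the matrix above is invertible, the monomials $F^c$ with $0\le c_j<p$ are linearly independent over $E^p$.

Define $\phi(\sum c_mt^m)=\sum c_{pm}t^m$ on $A/pA$. It satisfies $\phi(a^pb)=a\phi(b)$ and $\phi(1)=1$. By lemma 3.1 it preserves $O/pO$, where it is the transpose of $\sigma$. It therefore extends to $E$, and $\phi(GG')^p$ is a nondegenerate $E^p$-bilinear form on $E$. So there are $G_b\in O/pO$ with
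$$\det\big(\phi(G_bF^c)\big)\ne0 .$$

Set all but finitely many $t_j$ equal to 0, keeping this determinant nonzero. A relation $\sum a_c^pF^c=0$ in $\mathbf F_p[t]$ gives $\sum a_c\phi(G_bF^c)=0$ for all $b$, so it is trivial. Thus the $F_j$ are $p$-independent in $\mathbf F_p(t)$. By [M, theorem 26.5], their Jacobian matrix with respect to the $t_l$ has rank $d$.

Put $g=\prod x_{i_j}(t_j)$ and $y_l=g^{-1}\partial g/\partial t_l$. Then $\partial F_j/\partial t_l=F_j(gy_l)$. The coefficients of $y_l$ lie in $\mathfrak a$, because $y_l$ is a conjugate of $\sum_ke_{i_l,k}t_l^{k-1}$. So the rank of the Jacobian is at most the dimension of the image of $\mathfrak a$ in $\bigoplus\mathbf F_pz_i$. Hence $\mathfrak a$ maps onto $\mathfrak p/p\mathfrak p$ for every $p$, and $\mathfrak a=\mathfrak p$. ∎

## 4. Liftings of the dual lattice.

We first express the action of $\mathfrak n_-$ through the Poisson bracket. For $F\in O_{+,\mathbf Q}$ define $dF\in\mathfrak n_-$ by $(dF,u)=F(u)$ for $u\in\mathfrak n$. The kernel of $d$ is $O_{+,\mathbf Q}^2$.

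Let $\mu_1$ and $\mu_2$ be defined like $\mu$, using only $J_1$ or $J_2$. Put $B=\mu_1(O)\mu_2(O)\cong O\otimes O$, so that $B_{\mathbf Q}\cap A=B$. If $\sum F'\otimes F''$ is the coproduct of $F$, then $\mu F=\sum\mu_1F'\,\mu_2F''$. Also
$$\{\mu_2F,\mu_1G\}=\langle|G|,|F|\rangle\,\mu_1G\,\mu_2F,$$
so $B$ is a Poisson subalgebra. The homomorphism
$$\pi:B\to O,\qquad \pi(\mu_1G\,\mu_2G')=G\,S(G')$$
restricts a function of two group elements to the pairs $(g,g^{-1})$. Its kernel is $B\mu(O_+)$.

Fix $\lambda\in L$. Adjoin a variable $z$, with $\{t_j,z\}=-(\lambda,\beta_j)t_jz$ for $j\in J_1$ and $\{t_j,z\}=0$ for $j\in J_2$. For $F\in O_+$ the operator $\{\mu F,\cdot\}$ preserves $Bz$ and $B\mu(O_+)z$. Through $\pi$ it induces an operator $\tau_F$ on $O$. The map $F\mapsto\tau_F$ is a Lie homomorphism that kills $O_+^2$. We extend it rationally.

**Lemma 4.1.** *For $F\in O_{+,\mathbf Q}$ we have $\tau_FG=G\circ dF$. The algebra $O_{\mathbf Q}$ is generated by iterated brackets of the $X_{i,k}$.*

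*Proof.* For $X=X_{i,k}$ we have $\mu X=\mu_1X+\mu_2X$ and $S(X)=-X$. So lemma 2.2 gives $\tau_XG=G\circ f_{i,k}$.

Let $F$ be an iterated bracket of the $X_{i,k}$, of degree $\beta$. Then $\tau_FG=G\circ y$, where $y$ is the same bracket of the $f_{i,k}$ up to sign. Now
$$\tau_F1=-\sum(\lambda,|F'|)\,F'S(F''),$$
and its value at $u\in\mathfrak g_\beta$ is $-(\lambda,\beta)F(u)$. Comparison with (1), for all $\lambda$, gives $y=dF$.

The $f_{i,k}$ generate $\mathfrak n_-$, so these brackets span $O_{+,\mathbf Q}/O_{+,\mathbf Q}^2$. Both claims follow. ∎

Let $N_\beta$ be the module of relations $\sum u_mx_m=0$ of degree $\beta$ in $H_q$. By lemma 2.3 it is a direct summand of the free module on the $m$ of degree $\beta$. For a series $C=\sum c_mt^m$ of degree $\beta$ put $C(u)=\sum c_mu_m$.

Call $C$ *special* if it vanishes on $N_\beta$, or equivalently if it is $\mu$ of a functional on $H_q$. Products of special series are special. By projectivity, special series lift along surjections of coefficient rings.

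Write $\psi_\ell$ for the linear map $t^m\mapsto t^{\ell m}$.

**Lemma 4.2.** *Let $\zeta$ be a primitive $\ell$th root of unity. For homogeneous $F\in O_{\mathbf Q}$, the series $\psi_\ell\mu(F)$ is special at $q=\zeta$.*

*Proof.* For null $i$ we have $\psi_\ell\mu(X_{i,k})=\ell\mu(X_{i,\ell k})$. For real $r$ the variables with label $r$ satisfy $t_lt_j=qt_jt_l$ when $j<l$. So $\psi_\ell\mu(X_{r,1})=\mu(X_{r,1})^\ell$ at $q=\zeta$.

Suppose the claim holds for $F$ and $G$. Choose special lifts $\tilde F,\tilde G$ over the local ring at $\zeta$. The $t^{\ell m}$ are central modulo $q-\zeta$, so
$$[\tilde F,\tilde G]\equiv[\psi_\ell\mu F,\psi_\ell\mu G]\pmod{(q-\zeta)^2}.$$
Therefore $\tilde F\tilde G$ and $[\tilde F,\tilde G]/(q^{\ell^2}-1)$ are special series reducing to $\psi_\ell\mu(FG)$ and $\psi_\ell\mu\{F,G\}$. Now apply lemma 4.1. ∎

Put
$$\Psi(y)=\exp\sum_{k\ge1}\frac{y^k}{k(q^k-1)},\qquad \epsilon_m=(-1)^{\kappa(m,m)}.$$
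An *admissible product* is an ordered product of factors $\Psi(\epsilon_mq^at^m)^{\pm1}$, with $m\neq0$ and $a\in\mathbf Z$, having finitely many factors for each $m$. Each coefficient of the product involves only finitely many factors. By Euler's expansions of $\Psi^{\pm1}$, the coefficients lie in $\mathbf Z[q^{\pm1}]$ with the polynomials $q^k-1$ inverted.

**Lemma 4.3.** *For each admissible product $\Phi$ there is $W\in A(\mathbf Q)$ with the following properties.*

1. *For every $\ell\ge1$, the series $\log\Phi-\psi_\ell(W)/(q^{\ell^2}-1)$ is regular at the primitive $\ell$th roots of unity.*
2. *The operator $\exp\{W,\cdot\}$ preserves $Az$, for every $\lambda$.*

*Proof.* Fix $\ell$ and $\zeta$. Consider the series without constant term whose poles at $\zeta$ are simple and occur only in the monomials $t^{\ell m}$. They form a Lie algebra under the commutator. The map sending $t^{\ell m}/(q^{\ell^2}-1)$ to $t^m$, and regular series to 0, is a homomorphism to the Poisson algebra $A(\mathbf Q(\zeta))$.

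Let $y=\epsilon_mq^at^m$. As $\zeta^{\binom{\ell k}2}=(-1)^{(\ell-1)k}$, we have $y^{\ell k}=\epsilon_m^kt^{\ell km}$ at $q=\zeta$. So $\log\Psi(y)$ lies in this Lie algebra, and its image is
$$\mathrm{Li}_2(\epsilon_mt^m)=\sum_k(\epsilon_mt^m)^k/k^2 .$$
This does not depend on $\ell$ or $\zeta$. Part 1 follows, with $W$ the Campbell-Hausdorff product of the series $\pm\mathrm{Li}_2(\epsilon_mt^m)$.

If $w$ is a monomial and $\{t^m,w\}=c\,t^mw$, then $\exp\{\mathrm{Li}_2(\epsilon_mt^m),\cdot\}$ sends $w$ to $(1-\epsilon_mt^m)^{-c}w$. This is integral, which gives part 2. ∎

**Theorem 4.4.** *Every homogeneous $y\in\mathfrak p^*$ lifts to a homogeneous curve in $U(\mathfrak n_-)$ whose coefficients preserve $H1_\lambda$ for all $\lambda\in L$.*

*Proof.* Let $y$ have degree $-\beta$. As $\mathfrak p_\beta$ is a direct summand of $H_\beta$, we have $y=dF$ for some $F\in O_\beta$. Lift $F$ to an integral functional $\tilde F$ on $H_q$.

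We construct an admissible product $\Phi=1+\Phi_1+\Phi_2+\cdots$ in which each $\Phi_n$ is special of degree $n\beta$ and $\Phi_1=\mu(\tilde F)/(q-1)$. For any series $C$ of degree $n\beta$ over $\mathbf Z[q^{\pm1}]$, there is an admissible product of factors of degree $n\beta$ that begins $1+C/(q-1)$. This deals with $n=1$.

Suppose that $\Phi_j$ is special for $j<n$, and take $W$ from lemma 4.3. The components $(\log\Phi)_j$ with $j<n$ are special. Multiplying by $q-1$ and putting $q=1$ gives $W_j\in\mu(O_{\mathbf Q})$ for $j<n$. Moreover $\Phi_n-(\log\Phi)_n$ is special. So for $u\in N_{n\beta}$,
$$(q-1)\Phi_n(u)=(q-1)(\log\Phi)_n(u).$$

By lemma 4.3 this rational function is regular at $q=1$, and also at a primitive $\ell$th root of unity if $\ell\nmid n$. If $\ell>1$ divides $n$, it has at most a simple pole there, with residue a multiple of $(\psi_\ell W_{n/\ell})(u)$. This vanishes by lemma 4.2. Its denominator is a product of monic cyclotomic polynomials, so $(q-1)\Phi_n(u)\in\mathbf Z[q^{\pm1}]$.

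Since $N_{n\beta}$ is a direct summand, there is a series $C$ over $\mathbf Z[q^{\pm1}]$ that agrees with $(q-1)\Phi_n$ on $N_{n\beta}$. Multiply $\Phi$ by an admissible product beginning $1-C/(q-1)$. This makes $\Phi_n$ special and completes the induction.

For the resulting product, $W=\sum\mu(F_n)$ with $F_n\in O_{n\beta}\otimes\mathbf Q$ and $F_1=F$. Let $G\in O$. The homogeneous components of $\exp\{W,\cdot\}(\mu_1(G)z)$ lie in $B_{\mathbf Q}z$, and in $Az$ by lemma 4.3. So they lie in $Bz$. Applying $\pi$ and lemma 4.1 shows that the homogeneous components of $G\circ\exp(\sum dF_n)$ lie in $O$. Thus $\exp(\sum s^n\,dF_n)$ is the required curve. ∎

## 5. The self dual smooth Hopf algebra.

Let $U\subset U(\mathfrak g)$ be generated by the coefficients of all homogeneous curves that preserve every lattice $H1_\lambda$, $\lambda\in L$.

**Theorem 5.1.** *The ring $U$ is an $L$-graded Hopf algebra with a structural basis, and it contains $U^+(\mathfrak m)$. Its primitive elements form the self dual lattice*
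$$\mathfrak p^*\oplus L\oplus\mathfrak p .$$

*Proof.* The curves in the definition are closed under inversion, so $U$ is a graded Hopf algebra. Put $\mathfrak d=U\cap\mathfrak g$. This is graded and stable under $\mathrm{ad}(U)$.

The curves $x_i(t)$, the curves $(1+s)^h$ for $h\in L$, and the curves of theorem 4.4 show that $\mathfrak d\supset\mathfrak p^*\oplus L\oplus\mathfrak p$. Applying elements of $\mathfrak d$ to the vectors $1_\lambda$ shows that its positive part is $\mathfrak p$ and its degree 0 part is $L$.

If $y'\in\mathfrak d$ has degree $-k\alpha_i$, then
$$y'x_{i,k}1_\lambda=-(y',e_{i,k})(\alpha_i,\lambda)1_\lambda .$$
We can choose $\lambda$ with $(\alpha_i,\lambda)=1$, so $(y',e_{i,k})\in\mathbf Z$. For any $y\in\mathfrak d$ and $u\in H$ it follows that
$$(y,\mathrm{ad}(u)e_{i,k})=(\mathrm{ad}(Su)y,e_{i,k})\in\mathbf Z .$$
By theorem 3.2 the negative part of $\mathfrak d$ lies in $\mathfrak p^*$. So $\mathfrak d$ is as stated. It is free, and [B99, theorem 2.15] gives a structural basis.

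For real $r$, the only homogeneous lifting of $f_{r,1}$ is $\exp(sf_{r,1})$, so its coefficients are in $U$. For null $i$, apply the last paragraph of the proof of theorem 4.4 to
$$W=\sum_{i_j=i}\mathrm{Li}_2(t_j)=\sum_k\mu(X_{i,k})/k .$$
This puts the coefficients of $\exp\sum f_{i,k}s^k/k$ in $U$. The coefficients of Borcherds's other liftings for the roots $\pm k\rho$ are integral polynomials in these and the $x_{i,n}$, by the theory of symmetric functions. Hence $U\supset U^+(\mathfrak m)$. ∎

With the null indices omitted, the same proof applies to a symmetric Kac-Moody algebra with unimodular root lattice, such as $E_{10}$.

## 6. An obstruction for the lattice of physical states.

**Theorem 6.1.** *Let $R\subset U(\mathfrak g)$ be a subring containing $\mathfrak m$ and all the elements $(e^r)^2/2$ with $(r,r)=2$. Then some element of $R\cap\mathfrak g$ has a nonintegral inner product with an element of $\mathfrak m$.*

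A graded smooth Hopf algebra containing $\mathfrak m$ satisfies the hypothesis, since the homogeneous lifting of $e^r$ is $\exp(se^r)$. The BRST form contains $\mathfrak m$, because an integral physical state tensored with the ghost $c$ is an integral cocycle. This gives the consequence stated in the introduction.

The proof finds a sum of brackets of real root vectors that is divisible by 2 in $\mathfrak m$, and squares it modulo 2. Let $\mathcal S\subset\mathcal L$ be the Lie subring generated by the $e^r$ with $(r,r)=2$.

**Lemma 6.2.** *For homogeneous $x\in\mathcal S$ there is $x'\in\mathcal L$ of degree $2|x|$ such that $x^2-x'\in2R$ and $(x_0^2-x'_0)V\subset2V$.*

*Proof.* Work modulo 2 in $R\times\mathrm{End}(V)$. For $e=e^r$ this ring contains $e^2/2$, by [B99, corollary 3.3], so we can take $e'=0$. For sums take $(x+y)'=x'+y'+[x,y]$.

The operator $E=\mathrm{ad}(e)^2/2$ preserves both this ring and $\mathcal L$. It satisfies
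$$E(x^2)=(Ex)x+[e,x]^2+x(Ex).$$
So we can take $[e,x]'=Ex'+[x,Ex]$. ∎

**Lemma 6.3.** *There is a decomposition $L=II_{17,1}\oplus E_8$, a vector $\delta\in II_{17,1}$ of norm $-2$, and $x\in\mathcal S$ of degree $\delta$, such that*
$$x\equiv L_{-2}e^\delta\pmod{2V+DV_{\mathbf Q}}.$$

*Proof.* Let $\varepsilon_0,\dots,\varepsilon_{18}$ be the standard basis of $I_{18,1}$, with $\varepsilon_0$ of norm $-1$. Put $s=\varepsilon_1+\cdots+\varepsilon_{18}$ and $\delta=2\varepsilon_0-s/3$. The lattice $(3\varepsilon_0-s)^\perp$ is even of determinant $-9$, and adjoining $\delta$ gives $II_{17,1}$.

Write $T_E$ for the conformal vector of a nondegenerate subspace $E$, and take $E$ to be the orthogonal complement of $\delta$ in $II_{17,1}\otimes\mathbf Q$. Modulo $DV_{\mathbf Q}$ we have $\eta(2)e^\delta\equiv-\eta(1)\delta(1)e^\delta$. Therefore
$$L_{-2}e^\delta\equiv\big(T_E+T_{E_8}-\tfrac54\delta(1)^2\big)e^\delta .$$

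Each triple $\Delta\subset\{1,\dots,18\}$ gives a root $r=\varepsilon_0-\sum_{i\in\Delta}\varepsilon_i$ with $(r,\delta)=-1$. With $\xi=r-\delta/2\in E$,
$$\pm[e^r,e^{\delta-r}]=h_2(r)e^\delta\equiv\big(\tfrac12\xi(1)^2-\tfrac18\delta(1)^2\big)e^\delta .$$
Identify the 18 indices with $\mathbf Z/17\cup\{\infty\}$, and take the 102 translates of
$$\{\infty,0,1\},\ \{0,4,8\},\ \{0,3,6\},\ \{0,2,9\},\ \{0,2,7\},\ \{0,1,6\}.$$
Each point lies in 17 of these triples and each pair in 2. So $\sum\frac12\xi(1)^2=15T_E$, and $\mathcal S$ contains an element congruent to
$$\big(15T_E-\tfrac{51}4\delta(1)^2\big)e^\delta .$$

If $r,r'\in E_8$ are orthogonal roots, then
$$r(1)r'(1)e^\delta=\pm[e^r,[e^{r'},e^{\delta-r-r'}]]\in\mathcal S .$$
For $Q\in\mathrm{Sym}^2E_8$, the difference between $Q$ and its reflection in $r$ is $r(1)\eta(1)$ for some $\eta\in r^\perp\cong E_7$. As $E_7$ is spanned by roots, $(Q-wQ)e^\delta\in\mathcal S$ for every $w$ in the Weyl group of $E_8$.

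Choose four orthogonal $A_2$ subsystems of $E_8$. Then $3T_{E_8}=Q_1+\cdots+Q_4$, where the $Q_l=3T_{A_2}\in\mathrm{Sym}^2E_8$ are conjugate under the Weyl group. So $(3T_{E_8}-4Q_1)e^\delta\in\mathcal S$. Adding five times this to the previous element gives $x\in\mathcal S$ with
$$x\equiv15L_{-2}e^\delta+\big(6\delta(1)^2-20Q_1\big)e^\delta \pmod{DV_{\mathbf Q}}. \qquad ∎$$

Write $(\,\mid\,)$ for the contravariant form on $V$, for which $L_n$ is adjoint to $L_{-n}$.

**Lemma 6.4.** *Put $n=L_{-2}e^\delta$. If $y\in V$ has degree $2\delta$ and weight 1, and $y_0\equiv n_0^2$ on $V/2V$, then $(y\mid b)$ is odd for some $b\in P$.*

*Proof.* It is enough to find $b$ in $P\otimes\mathbf Z_2$. Split $E_8\otimes\mathbf Z_2$ into four hyperbolic planes with bases $\eta_j,\eta_j^*$. Put $T_j=\eta_j(1)\eta_j^*(1)$, and for $j\le3$ put
$$w_j=\eta_j(1)h_2(\eta_j^*)-T_4\,\eta_j^*(1).$$
Then $L_1T_j=0$, $L_2T_j=1$, $L_1w_j=T_j$ and $L_2w_j=0$.

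Let $(i,j)$ run over $(1,2),(2,3),(3,1)$, and put
$$b_{ij}=(T_iw_j-w_iT_j)e^{2\delta},\qquad b=\sum b_{ij}.$$
We have $L_1b=0$ and $L_2b=\sum(w_j-w_i)e^{2\delta}=0$. So $b$ is primary of weight 1.

Choose $\gamma\in II_{17,1}$ with $(\gamma,\delta)=-1$. For an operator $Y$ on $V\otimes\mathbf Z_2$ define
$$\Theta_{ij}(Y)=(Ye^\gamma\mid w_iw_je^{2\delta+\gamma})+(Y\gamma(1)\mid T_iw_je^{2\delta}).$$
Let $u$ have degree $2\delta$ and weight 1. We evaluate $\Theta_{ij}(u_0)$ using skew symmetry, $u_0a=\sum_k\pm D^{(k)}a_ku$, and taking adjoints. Modulo 2 the two terms are
$$\big(u\mid(T_iw_j+w_iT_j+\gamma(1)T_iT_j)e^{2\delta}\big)\quad\text{and}\quad\big(u\mid\gamma(1)T_iT_je^{2\delta}\big).$$
In the first, the contributions come from $k=1,2$. In the second they come from $k=1$, since $k=0$ carries the even factor $(\gamma,2\delta)$. Hence
$$\Theta_{ij}(u_0)\equiv(u\mid b_{ij})\pmod 2. \tag{4}$$

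Write $n_0=N_0+N_1+\cdots+N_4$, where $N_l=(T_le^\delta)_0$ for $l\geq1$ and $N_0$ involves only $II_{17,1}$. The functional $\Theta_{ij}$ kills any operator that commutes with the oscillators of plane $i$, or with those of plane $j$. So
$$\Theta_{ij}(n_0^2)=\Theta_{ij}(N_iN_j+N_jN_i)\equiv\Theta_{ij}([N_i,N_j]) \pmod 2.$$
The commutator is the zero mode of
$$u=\pm\big((DT_i)T_j+\delta(1)T_iT_j\big)e^{2\delta}.$$
For this vector, $(u\mid b_{ij})=\pm(T_i\mid L_1w_i)(T_j\mid T_j)=\pm1$. By (4), each of the three numbers $(y\mid b_{ij})$ is odd, and so is their sum. ∎

*Proof of theorem 6.1.* Take $x$ from lemma 6.3. The vectors $L_{-2}e^\delta$ and $DV_{\mathbf Q}$ are orthogonal to $P$, so $x$ has even inner product with all of $\mathfrak m$. The vector $\delta$ is primitive, so $\mathfrak m_\delta$ is self dual by [B99, theorem 6.5]; see also [C-U]. Hence the image of $x$ lies in $2\mathfrak m$, and $x^2\in2R$.

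Lemma 6.2 now gives $x'/2\in R\cap\mathfrak g$. Also $x_0'\equiv x_0^2\equiv n_0^2$ on $V/2V$. By lemma 6.4, $x'/2$ has a nonintegral inner product with an element of $\mathfrak m$. ∎

## 7. Liftings in primitive root spaces.

The liftings of [B99, section 3] cover roots of norms 2 and 0. We extend them to primitive roots of any norm, using the transverse operators of [D-D-F] one prime at a time.

**Theorem 7.1.** *If $\alpha\in L$ is primitive, every element of $\mathfrak m_\alpha$ lifts to a homogeneous curve whose coefficients preserve $\mathfrak m$. The coefficients of all homogeneous curves preserving $\mathfrak m$ generate a smooth Hopf algebra invariant under the Cartan involution. For primitive $\alpha$, its primitive elements of degree $\alpha$ form the self dual lattice $\mathfrak m_\alpha$.*

*Proof.* First let $\alpha_0=r+N\rho$ with $r$ a real simple root. Regard the $x_i(t)$ as curves in $U(\mathcal L_{\mathbf Q})$. They preserve $V$ by [B99, 3.3 and 3.5], and they generate a graded smooth Hopf algebra. So the primitive elements
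$$\mathrm{ad}(x_{i_1,n_1}\cdots x_{i_k,n_k})e^r\qquad(i_1,\dots,i_k\text{ null},\ \textstyle\sum n_j=N)$$
have homogeneous liftings preserving $V$. Their images span a copy of level $N$ of the integral Fock space of the Leech lattice. This is unimodular of rank $p_{24}(N)=\dim\mathfrak g_{\alpha_0}$. As $\mathfrak m_{\alpha_0}$ is an integral lattice, they span it.

Now fix a prime $p$ and a root $\beta\notin pL$. By Eichler's criterion, some isometry of $L\otimes\mathbf Z_p$ takes a suitable $\alpha_0$ to $\beta$. It identifies the vertex algebras $\bigoplus_jV_{j\alpha_0}\otimes\mathbf Z_p$ and $\bigoplus_jV_{j\beta}\otimes\mathbf Z_p$, and so transports the liftings.

The transported liftings preserve $V\otimes\mathbf Z_p$. Indeed, on each hyperplane $(\lambda,\alpha_0)=c\in\mathbf Z$, the matrix entries of a coefficient acting on $V_\lambda$ are polynomials in $\lambda$, up to an overall sign. They are integral at the points of $L$, and hence by density at the points of $L\otimes\mathbf Z_p$. The liftings also commute with the Virasoro algebra. So every element of $\mathfrak m_\beta\otimes\mathbf Z_p$ has a homogeneous lifting preserving $\mathfrak m\otimes\mathbf Z_p$. Call such a curve $p$-integral.

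It remains to combine the primes. Let $a_1\in\mathfrak m_\alpha$. Suppose we have chosen rational $a_1,\dots,a_{n-1}$ which, for every $p$, are the first coefficients of the logarithm of a $p$-integral curve. Let $a_n^{(p)}$ be the next coefficient. We may change it by any element of the module $\mathfrak l_p$ of elements of degree $n\alpha$ that have $p$-integral liftings.

Each $\mathfrak l_p$ has full rank, by [B99, theorem 4.1]. For $p>n$ it contains $\mathfrak m_{n\alpha}\otimes\mathbf Z_p$, by the previous paragraph. For these $p$ it also contains $a_n^{(p)}$: this element preserves $\mathfrak m\otimes\mathbf Z_p$, and bracketing it with a suitable element of $L$ shows that it lies in $\mathfrak m\otimes\mathbf Z_p$. The Chinese remainder theorem gives a rational $a_n$ congruent to $a_n^{(p)}$ modulo $\mathfrak l_p$ for all $p$. By induction we get a lifting $\exp\sum a_ns^n$ that preserves $\mathfrak m$.

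Finally, suppose $y\in\mathfrak g_\beta$ preserves $\mathfrak m$. If $\beta\ne0$ then $(h,\beta)y\in\mathfrak m$ for all $h\in L$, and if $\beta=0$ then $y\in L$. So the primitive elements of the Hopf algebra in the statement form a free group, equal to $\mathfrak m_\beta$ in each primitive degree $\beta$. Smoothness follows from [B99, theorem 2.15], and self duality in these degrees from [B99, theorem 6.5]. Invariance under the Cartan involution is clear from the definition. ∎

## 8. Open problems.

1. Is there a self dual smooth form that is invariant under the Cartan involution? By theorem 6.1, a graded one cannot contain $\mathfrak m$.

2. Is $\mathfrak m_\alpha$ self dual when $\alpha$ is an imprimitive vector of negative norm, and are all its elements liftable? Neither question is decided here.

3. Does theorem 5.1 hold for the monster Lie algebra? The proof of lemma 4.2 does not apply to simple roots of negative norm.

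## References.

[B90] R. E. Borcherds, The monster Lie algebra, Adv. Math. 83 (1990), 30–47.

[B99] R. E. Borcherds, The fake monster formal group, Duke Math. J. 100 (1999), 139–165; arXiv:math/9805123.

[Be] A. Berenstein, Group-like elements in quantum groups, and Feigin's conjecture, arXiv:q-alg/9605016.

[Bo] T. Bozec, Quivers with loops and perverse sheaves, Math. Ann. 362 (2015), 773–797; arXiv:1401.5302.

[C] S. Carnahan, A self-dual integral form of the moonshine module, SIGMA 15 (2019), 030; arXiv:1710.00737.

[C-U] S. Carnahan, S. Urano, Monstrous Moonshine for integral group rings, arXiv:2111.09404.

[D-D-F] E. Del Giudice, P. Di Vecchia, S. Fubini, General properties of the dual resonance model, Ann. Physics 70 (1972), 378–398.

[D-K-P] C. De Concini, V. G. Kac, C. Procesi, Quantum coadjoint action, J. Amer. Math. Soc. 5 (1992), 151–189.

[K-L] S. Kumar, P. Littelmann, Algebraization of Frobenius splitting via quantum groups, Ann. of Math. 155 (2002), 491–551.

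[K-S] M. Kontsevich, Y. Soibelman, Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson-Thomas invariants, arXiv:1006.2706.

[L] G. Lusztig, Introduction to quantum groups, Birkhäuser, 1993.

[M] H. Matsumura, Commutative ring theory, Cambridge University Press, 1986.

[S] M. A. Semenov-Tian-Shansky, Dressing transformations and Poisson group actions, Publ. RIMS 21 (1985), 1237–1260.
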